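\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\tvd}{d_{\mathrm{TV}}}

\title{A Short Proof for Randomly Sampling Colorings Below $11/6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider sampling a random proper $k$-coloring of an $n$-vertex graph of maximum degree $d$. In 2018, Chen and Moitra proved that the flip dynamics mixes in time $O(n\log n)$ for $k\ge(\frac{11}{6}-\epsilon_0)d$, where $\epsilon_0\ge 9.4\cdot10^{-5}$. Their argument combines a variable-length coupling with the numerical solution of a linear program.

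We give a short proof that can be checked by hand. It flips components of at most four vertices and uses one step of Vigoda's coupling, measured in the metric of Carlson and Vigoda. The analysis consists of one small table and one union bound. It covers every degree, allows any $\epsilon_0<\frac1{300}$, and gives a mixing time whose constant does not depend on $d$ or $k$.
\end{abstract}

\section{Introduction}

\subsection{Background}

We are interested in how many colors are needed to sample a random proper coloring efficiently. Throughout, $G=(V,E)$ is a graph with $n$ vertices and maximum degree at most $d$, where $d\ge1$, and $k$ is the number of colors. The \emph{Glauber dynamics}, which recolors one random vertex at a time, is conjectured to mix rapidly as soon as $k\ge d+2$.

Jerrum \cite{Jer95} proved rapid mixing for $k>2d$; see also Salas and Sokal \cite{SS97}. Vigoda \cite{Vig00} reached $k>\frac{11}{6}d$ by passing to the \emph{flip dynamics}, which can also exchange two colors on a small alternating component. He found flip probabilities and a one-step coupling under which the Hamming distance contracts.

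Chen and Moitra \cite{CM18} showed that such an analysis cannot go below $\frac{11}{6}$, and nevertheless proved $O(n\log n)$ mixing for $k\ge(\frac{11}{6}-9.4\cdot10^{-5})d$. They identify the tight neighborhoods by linear programming, run the coupling to a random stopping time so that these neighborhoods can decay, and solve a further linear program numerically. Independently, Delcourt, Perarnau and Postle \cite{DPP18} obtained $k\ge(\frac{11}{6}-\frac1{84000})d$ from a one-step coupling in a metric that counts tight neighborhoods, again using linear programs. Both proofs appear in \cite{CDMPP19}. Carlson and Vigoda \cite{CV25} later reached $k\ge1.809d$ for $d\ge125$ with a metric that gives a discount for each \emph{unblocked} neighbor of a disagreement. All of these works flip components of up to six vertices.

For sufficiently large $d$, spectral methods now need fewer colors. Li and Oveis Gharan \cite{LO26} proved that the Glauber dynamics has spectral gap $\Omega(1/n)$ above roughly $1.7408d$, and Yang \cite{Yan26} did so above $(1+1/e)d$. These results give mixing time $O(n^2\log k)$, and Yang also derives $O(n\log n)$ with a constant depending on $d$ and $k$. The theorem of Chen and Moitra, by contrast, has no lower bound on the degree and an absolute constant.

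\subsection{Our Results}

We give a short proof of that theorem, with a somewhat larger $\epsilon_0$. As in the earlier work, the choice of flip probabilities is part of the result. Ours are
\begin{equation}\label{eq:p}
p_1=1,\qquad p_2=0.35,\qquad p_3=0.15,\qquad p_4=0.06,\qquad p_\ell=0\quad(\ell\ge5).
\end{equation}

\begin{thm}\label{thm:main}
Let $0<\epsilon\le0.15$ and $k\ge(1.83+\epsilon)d$. The flip dynamics with flip probabilities \eqref{eq:p} has mixing time at most $\lceil (2n/\epsilon)\ln(4en)\rceil$. In particular, for every fixed $\epsilon_0<\frac1{300}$, it mixes in time $O(n\log n)$ whenever $k\ge(\frac{11}{6}-\epsilon_0)d$.
\end{thm}

Taking $\epsilon=0.003$ covers the whole range of \cite{CM18}.

To see the idea, take two colorings that differ only at $v$. Call a vertex other than $v$ a \emph{blocker} of a neighbor $u$ of $v$ if it is equal or adjacent to $u$ and carries one of the two colors of $v$. The Hamming distance contracts when $k$ exceeds a sum of charges, one for each neighbor of $v$. Under \eqref{eq:p}, the charge of $u$ is at most
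\[
1.65\ \text{ with no blocker},\qquad 1.85\ \text{ with one blocker},\qquad 1.83\ \text{ with two or more}.
\]
Only the middle figure is too large, and a lone blocker is soon recolored. A discount for unblocked neighbors therefore shifts charge from neighbors of the second kind to neighbors of the first. The surplus $0.18$ is nine times the deficit $0.02$, so a very crude estimate of this shift is enough.

The coupling, and the practice of bounding its cost color by color, are due to Vigoda \cite{Vig00}. The observation that the worst neighborhoods decay quickly is from \cite{CM18,DPP18}, and the idea of building this into the metric is from \cite{DPP18}. Our metric is that of Carlson and Vigoda \cite{CV25}, up to minor changes, and theirs is the closest earlier proof. To reach $1.809$, they also balance the discount lost at $v$ against the discounts of newly created disagreements. What is new here is the choice \eqref{eq:p} and the accounting that it permits. We ignore the discounts of new disagreements and follow the discount at $v$ in just one of the two chains. We need no linear program, stopping time or lower bound on $d$, and the only result we quote is the path coupling theorem.

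\subsection{Organization}

Section~\ref{sec:prelim} defines the chain and the coupling. Section~\ref{sec:cost} establishes the three charges above. Section~\ref{sec:metric} introduces the discount and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

A \emph{coloring} is any map $\sigma:V\to[k]$, proper or not. We write $\Ham(\sigma,\tau)$ for the number of vertices at which $\sigma$ and $\tau$ differ, $N(u)$ for the set of neighbors of $u$, and $N[u]=N(u)\cup\{u\}$. Since $k>d$, proper colorings exist; let $\pi$ be the uniform distribution on them. The \emph{mixing time} of a chain $P$ is the least $t$ such that $\tvd(P^t(\sigma,\cdot),\pi)\le\frac1{2e}$ for every $\sigma$.

\subsection{The Flip Dynamics}

Given a coloring and distinct colors $c,c'$, form the graph on the vertices colored $c$ or $c'$ whose edges are the edges of $G$ with one end of each color. Its connected components are the \emph{$\{c,c'\}$-components} of the coloring. A component is always considered together with its pair of colors, and to \emph{flip} it is to exchange these colors on it.

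\begin{defn}
A step of the \emph{flip dynamics} from $\sigma$ picks $x\in V$ and $c\in[k]$ uniformly at random. If $c\ne\sigma(x)$, it flips the $\{\sigma(x),c\}$-component $S$ containing $x$ with probability $p_{|S|}/|S|$. Otherwise it does nothing.
\end{defn}

We say that an event has \emph{rate} $r$ if it has probability $r/(nk)$. Exactly $|S|$ pairs $(x,c)$ select a given component $S$, so $S$ is flipped at rate $p_{|S|}$. These rates sum to at most $n(k-1)$. Flipping a component $S$ of a proper coloring gives a proper coloring in which $S$ is again a component. Hence the chain is symmetric on proper colorings, and $\pi$ is stationary.

\subsection{Weighted Path Coupling}

Two colorings are \emph{neighboring} if they differ at exactly one vertex. Suppose each neighboring pair has a weight $w(\sigma,\tau)=w(\tau,\sigma)\in[\frac12,1]$, and let $\rho$ be the resulting shortest-path metric on $[k]^V$. Then $\frac12\Ham\le\rho\le\Ham\le n$, which gives the following form of the path coupling theorem.

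\begin{thm}[\cite{BD97}; see also {\cite[Chapter 14]{LP17}}]\label{thm:path}
Let $P$ be a Markov chain on $[k]^V$ for which $\pi$ is stationary, and let $0<\gamma<1$. Suppose that every neighboring pair has a coupling $(\sigma,\tau)\mapsto(\sigma',\tau')$ of one step of $P$ with $\E[\rho(\sigma',\tau')]\le(1-\gamma)\,w(\sigma,\tau)$. Then $\tvd(P^t(\sigma,\cdot),\pi)\le2n(1-\gamma)^t$ for all $\sigma$ and $t$.
\end{thm}

\subsection{Vigoda's One-Step Coupling}\label{subsec:coupling}

From now on, fix neighboring colorings $\sigma,\tau$ that differ at $v$, and put $a=\sigma(v)$ and $b=\tau(v)$. Let $N_c$ be the set of neighbors of $v$ colored $c$, and let $\delta_c=|N_c|$.

For $c\ne a$, let $A_c$ be the $\{a,c\}$-component of $\sigma$ containing $v$. For $c\neq b$, let $B_c$ be the $\{b,c\}$-component of $\tau$ containing $v$. Deleting $v$ splits $A_c$ into \emph{branches}, namely the $\{a,c\}$-components of $G-v$ that meet $N_c$. The branches of $B_c$ are defined likewise. A branch of $A_c$ is \emph{live} if it is a component of $\tau$, and a branch of $B_c$ is \emph{live} if it is a component of $\sigma$. For $c\notin\{a,b\}$, every branch is live.

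Call a component \emph{common} if it avoids $v$ and is a component of both colorings. A component of $\sigma$ that avoids $v$ fails to be common exactly when $v$ attaches to it in $\tau$. So each component of $\sigma$ is exactly one of the following: common, some $A_c$, or a live branch of some $B_c$. The symmetric statement holds for $\tau$.

The coupling flips each common component $S$ in both colorings at rate $p_{|S|}$. In addition, each color $c$ has the following moves.

\begin{enumerate}
\item If $\delta_c=0$, set the color of $v$ to $c$ in both colorings, at rate $1$. This accounts for $A_c$ and $B_c$, each of which is $\{v\}$ when it is defined.

\item Suppose $\delta_c\ge1$ and $c\notin\{a,b\}$.
\begin{enumerate}
\item Choose a largest branch $K$ of $A_c$ and a largest branch $L$ of $B_c$. Flip $A_c$ in $\sigma$ together with $K$ in $\tau$ at rate $p_{|A_c|}$. Flip $B_c$ in $\tau$ together with $L$ in $\sigma$ at rate $p_{|B_c|}$.
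\item Assign each branch to one vertex of $N_c$ that it contains. For $u\in N_c$, let $r_u$ and $s_u$ be the rates still unused by the branches of $A_c$ and $B_c$ assigned to $u$, or $0$ if there is no such branch. Flip these two branches together, in $\tau$ and $\sigma$ respectively, at rate $\min(r_u,s_u)$. Flip the one with the larger unused rate alone at rate $|r_u-s_u|$.
\end{enumerate}

\item Suppose $\delta_c\ge1$ and $c=b$; the case $c=a$ is symmetric. If $\delta_b=1$ and the only branch of $A_b$ is live, flip $A_b$ in $\sigma$ together with that branch in $\tau$ at rate $p_{|A_b|}$. Spend all remaining rate of $A_b$ and of its live branches on flipping them alone.
\end{enumerate}

Since $p_\ell$ is nonincreasing, no unused rate is negative, and each component $S$ of either coloring is flipped at total rate $p_{|S|}$. The moves that change $\sigma$ have total rate at most $n(k-1)$. A move that changes only $\tau$ flips $B_a$ or one of the at most $|N(v)|$ branches of the $A_c$, so these moves have total rate at most $|N(v)|+1\le n$. The probabilities therefore sum to at most $1$. With the remaining probability nothing happens, and we have a coupling $(\sigma,\tau)\mapsto(\sigma',\tau')$.

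The \emph{cost} of a move is its rate times the change it makes in the Hamming distance. Let $H_c$ be the total cost of the moves of color $c$. Common components cost nothing, so
\begin{equation}\label{eq:sum}
nk\cdot\E[\Ham(\sigma',\tau')-1]=\sum_{c\in[k]}H_c .
\end{equation}

\section{A Closer Look at the Cost of a Color}\label{sec:cost}

\begin{defn}\label{def:blocker}
A \emph{blocker} of $u\in N(v)$ is a vertex of $N[u]\setminus\{v\}$ colored $a$ or $b$. We call $u$ \emph{unblocked} if it has no blocker and \emph{singly blocked} if it has exactly one. Let $n_0$ and $n_1$ be the numbers of unblocked and singly blocked neighbors of $v$, and set
\[
h(u)=\begin{cases}0.65&\text{if $u$ is unblocked},\\ 0.85&\text{if $u$ is singly blocked},\\ 0.83&\text{otherwise}.\end{cases}
\]
\end{defn}

\begin{lem}\label{lem:color}
For every color $c$ we have $H_c\le\delta_c-1+\sum_{u\in N_c}h(u)$. Consequently,
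\begin{equation}\label{eq:ham}
nk\cdot\E[\Ham(\sigma',\tau')-1]\le-k+1.83d+0.02n_1-0.18n_0 .
\end{equation}
\end{lem}

The proof reads its numbers from the following table, in which $q_\ell=p_\ell-p_{\ell+1}$. All entries vanish for $\ell\ge5$. Note that $q_\ell$ is nonincreasing and that $(\ell-2)p_\ell\le0.15$ for all $\ell$.
\[
\begin{array}{c|ccc|ccc}
\ell&p_\ell&\ell p_\ell&(\ell-1)p_\ell&q_\ell&\ell q_\ell&(\ell-1)q_\ell\\ \hline
1&1&1&0&0.65&0.65&0\\
2&0.35&0.70&0.35&0.20&0.40&0.20\\
3&0.15&0.45&0.30&0.09&0.27&0.18\\
4&0.06&0.24&0.18&0.06&0.24&0.18
\end{array}
\]

\begin{proof}
Summing the first claim over $c$ and using \eqref{eq:sum} gives \eqref{eq:ham}, because $\sum_c\delta_c=|N(v)|\le d$. If $\delta_c=0$, the only move makes the colorings equal, so $H_c=-1$. Assume from now on that $\delta_c\ge1$.

First let $c\notin\{a,b\}$. For $u\in N_c$, let $\alpha_u$ and $\beta_u$ be the sizes of the branches of $A_c$ and $B_c$ that contain $u$. Then $u$ is unblocked if and only if $\alpha_u=\beta_u=1$, and $u$ is singly blocked whenever $\{\alpha_u,\beta_u\}=\{1,2\}$.

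After $A_c$ and $K$ are flipped together, the colorings differ only on $A_c\setminus K$, and likewise for $B_c$ and $L$. Flipping one branch adds at most its size to the distance. Flipping the two branches assigned to $u$ adds at most $\alpha_u+\beta_u-1$, since both contain $u$. Hence
\begin{equation}\label{eq:H}
H_c\le(|A_c|-|K|-1)\,p_{|A_c|}+(|B_c|-|L|-1)\,p_{|B_c|}+\sum_{u\in N_c}f_u(r_u,s_u),
\end{equation}
where $f_u(r,s)=\alpha_ur+\beta_us-\min(r,s)$. The function $f_u$ is nondecreasing in both arguments.

\medskip\noindent\textbf{Case 1: $c\notin\{a,b\}$ and $\delta_c=1$.}
Let $N_c=\{u\}$, and assume by symmetry that $\alpha=\alpha_u\le\beta_u=\beta$. The first two terms of \eqref{eq:H} vanish and $(r_u,s_u)=(q_\alpha,q_\beta)$, so $H_c\le\alpha q_\alpha+(\beta-1)q_\beta$. In the four situations
\begin{equation}\label{eq:four}
\alpha=\beta=1,\qquad \alpha=1,\ \beta=2,\qquad \alpha=1,\ \beta\ge3,\qquad \alpha\ge2,
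\end{equation}
the table bounds this by $0.65$, $0.85$, $0.83$ and $0.60$ respectively. Thus $H_c\le h(u)$.

\medskip\noindent\textbf{Case 2: $c\notin\{a,b\}$ and $\delta_c\ge2$.}
We begin by evaluating each $f_u$ at the full rates $(p_{\alpha_u},p_{\beta_u})$. Writing $\alpha\le\beta$ for the two sizes, the value is $\alpha p_\alpha+(\beta-1)p_\beta$. In the four situations \eqref{eq:four} this is at most $1$, $1.35$, $1.30$ and $1.05$. So if $N_c$ contains $j$ unblocked vertices, then
\begin{equation}\label{eq:full}
\sum_{u\in N_c}f_u(p_{\alpha_u},p_{\beta_u})\le\sum_{u\in N_c}h(u)+\frac{\delta_c}{2}-0.15j .
\end{equation}
To get from the left side of \eqref{eq:full} to the right side of \eqref{eq:H}, we account for the two pairings in move 2(a), one after the other. Then we set to $0$ the rates that correspond to no assigned branch, which can only decrease the sum.

Suppose $K$ is assigned to $u$. Pairing $A_c$ with $K$ adds the first term of \eqref{eq:H} and lowers the first argument of $f_u$ by $p_{|A_c|}$. The latter lowers $f_u$ by at least $(|K|-1)p_{|A_c|}$. The net effect of this pairing is therefore at most
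\begin{equation}\label{eq:net}
(|A_c|-2|K|)\,p_{|A_c|}\le0.15,
\end{equation}
and the same holds for the pairing of $B_c$ with $L$. If $\delta_c\ge3$ we are done, since $\delta_c/2+0.3\le\delta_c-1$.

If $\delta_c=2$, then $\delta_c/2=\delta_c-1$, so it suffices to show that at most $j$ of the two pairings have a positive net effect. Now $|A_c|\le2|K|+1$, so the left side of \eqref{eq:net} is positive only if $|A_c|=3$ and $K=\{u\}$. In that event the pairing adds $0.15$ and lowers the first argument of $f_u$ from $1$ to $0.85$. If $u$ has a blocker, then $\beta_u\ge2$ and the second argument is at most $0.35$. The minimum in $f_u$ is then unchanged, so $f_u$ drops by $0.15$ and the net effect is zero. Thus a positive net effect for either pairing forces $j\ge1$. If both net effects are positive, then $A_c=B_c=\{v\}\cup N_c$ as vertex sets, and $j=2$.

\medskip\noindent\textbf{Case 3: $c\in\{a,b\}$.}
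By symmetry take $c=b$. Each $u\in N_b$ is its own blocker, so $h(u)\ge0.83$. Flipping $A_b$ alone removes the disagreement at $v$ and creates $|A_b|-1$ others, so it costs at most $0.15$. Flipping a live branch of size $\ell$ alone costs at most $\ell p_\ell\le1$.

If $\delta_b\ge2$, this gives $H_b\le\delta_b+0.15\le\delta_b-1+0.83\delta_b$. If $\delta_b=1$ and the branch is not live, it gives $H_b\le0.15$. Finally, if $\delta_b=1$ and the branch is live and has size $\ell$, the joint flip makes the colorings equal, so $H_b\le\ell q_\ell\le0.65$.
\end{proof}

\begin{remark}
The probabilities \eqref{eq:p} satisfy $1-p_2+2(p_3-p_4)=1-p_2+3p_4=0.83$ and $1-p_3=\frac12+p_2=0.85$. An analysis in the Hamming metric would need the last two quantities to be below $\frac56$ as well. We can tolerate larger values because they arise only at singly blocked neighbors. This is what allows the flips to stop at size four.
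\end{remark}

\section{Paying for Singly Blocked Neighbors}\label{sec:metric}

It remains to cancel the term $0.02n_1$ in \eqref{eq:ham} using the term $-0.18n_0$. Give each neighboring pair the weight
\[
w(\sigma,\tau)=1-\theta n_0,\qquad\text{where }\theta=\frac{0.18}{k+2d}
\]
and $n_0$ is the count in Definition~\ref{def:blocker} for that pair. This weight is symmetric in $\sigma$ and $\tau$ and lies in $[0.91,1]$. Let $\rho$ be the associated metric.

Let $\mathcal E$ be the event that the coupled step flips no component containing $v$ in either coloring. On $\mathcal E$, let $Z$ be the number of $u\in N(v)$ such that $\sigma'$ uses neither $a$ nor $b$ on $N[u]\setminus\{v\}$. Outside $\mathcal E$, let $Z=0$. The next lemma is the only information we need about $\rho$.

\begin{lem}\label{lem:rho}
We always have $\rho(\sigma',\tau')\le\Ham(\sigma',\tau')-\theta Z$.
\end{lem}

\begin{proof}
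Outside $\mathcal E$ this is the inequality $\rho\le\Ham$. On $\mathcal E$ we have $\sigma'(v)=a$ and $\tau'(v)=b$. Let $\eta$ be obtained from $\sigma'$ by recoloring $v$ with $b$. Then $w(\sigma',\eta)=1-\theta Z$ and $\rho(\eta,\tau')\le\Ham(\eta,\tau')=\Ham(\sigma',\tau')-1$. Add the two bounds.
\end{proof}

\begin{lem}\label{lem:Z}
With $m=\max(k-d-2,0)$, we have $nk\cdot\E[Z-n_0]\ge m\,n_1-(k+2d)\,n_0$.
\end{lem}

\begin{proof}
The complement of $\mathcal E$ has rate at most $k$. Indeed, a color $c$ contributes $1$ to this rate if $\delta_c=0$, and at most $2p_2<1$ otherwise.

Let $u$ be unblocked. It is counted by $Z$ unless $\mathcal E$ fails or some $x\in N[u]\setminus\{v\}$ has $\sigma'(x)\in\{a,b\}$. There are at most $d$ such vertices $x$. Each of them can acquire $a$ or $b$ only through the flip of one of two components of $\sigma$, which happens at rate at most $2$. So $u$ fails to be counted at rate at most $k+2d$.

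Let $u$ be singly blocked, with blocker $x$. At least $m$ colors $c\notin\{a,b\}$ are absent from $N(x)$ in $\sigma$, and hence also in $\tau$. For each of them, $\{x\}$ is a common $\{\sigma(x),c\}$-component, and the coupling flips it in both colorings at rate $1$. This move leaves $v$ alone and removes the only blocker of $u$. So $u$ is counted at rate at least $m$. Summing over $u$ proves the lemma.
\end{proof}

The main theorem follows by adding the two estimates.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:color}, \ref{lem:rho} and \ref{lem:Z}, and since $\theta(k+2d)=0.18$,
\begin{align}
nk\cdot\E[\rho(\sigma',\tau')-w(\sigma,\tau)]
&\le nk\cdot\E[\Ham(\sigma',\tau')-1]-\theta\,nk\cdot\E[Z-n_0]\nonumber\\
&\le-k+1.83d+(0.02-\theta m)\,n_1 .\label{eq:final}
\end{align}
If $d\ge5$, then $8k\ge14.64d\ge11d+18$, which rearranges to $9(k-d-2)\ge k+2d$. Hence $\theta m\ge0.02$, and \eqref{eq:final} is at most
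\[
-k+1.83d\le-\frac{\epsilon k}{1.83+\epsilon}\le-\frac{\epsilon k}{2}.
\]
If $d\le4$, then the integer $k>1.83d$ is at least $2d$. As $n_1\le d$, the bound \eqref{eq:final} is at most $-k+1.85d\le-0.075k\le-\epsilon k/2$.

In both cases, using $w\le1$,
\[
\E[\rho(\sigma',\tau')]\le w(\sigma,\tau)-\frac{\epsilon}{2n}\le\Big(1-\frac{\epsilon}{2n}\Big)\,w(\sigma,\tau).
\]
By Theorem~\ref{thm:path}, the distance to $\pi$ after $t$ steps is at most $2ne^{-\epsilon t/(2n)}$. This is at most $\frac1{2e}$ once $t\ge(2n/\epsilon)\ln(4en)$. The last assertion of the theorem follows from $\frac{11}{6}-\frac1{300}=1.83$.
\end{proof}

\begin{thebibliography}{CDMPP19}

\bibitem[BD97]{BD97}
R.~Bubley and M.~Dyer.
Path coupling: a technique for proving rapid mixing in Markov chains.
In \emph{Proceedings of FOCS}, pages 223--231, 1997.

\bibitem[CDMPP19]{CDMPP19}
S.~Chen, M.~Delcourt, A.~Moitra, G.~Perarnau, and L.~Postle.
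Improved bounds for randomly sampling colorings via linear programming.
In \emph{Proceedings of SODA}, pages 2216--2234, 2019.

\bibitem[CM18]{CM18}
S.~Chen and A.~Moitra.
Linear programming bounds for randomly sampling colorings.
arXiv:1804.03156, 2018.

\bibitem[CV25]{CV25}
C.~Carlson and E.~Vigoda.
Flip dynamics for sampling colorings: improving $(11/6-\varepsilon)$ using a simple metric.
In \emph{Proceedings of SODA}, 2025. We refer to the version arXiv:2407.04870.

\bibitem[DPP18]{DPP18}
M.~Delcourt, G.~Perarnau, and L.~Postle.
Rapid mixing of Glauber dynamics for colorings below Vigoda's $11/6$ threshold.
arXiv:1804.04025, 2018.

\bibitem[Jer95]{Jer95}
M.~Jerrum.
A very simple algorithm for estimating the number of $k$-colorings of a low-degree graph.
\emph{Random Structures \& Algorithms}, 7(2):157--165, 1995.

\bibitem[LO26]{LO26}
A.~Li and S.~Oveis Gharan.
Local-to-global theorems based on cones with applications to graph coloring.
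arXiv:2610.37721, 2026.

\bibitem[LP17]{LP17}
D.~A. Levin and Y.~Peres.
\emph{Markov Chains and Mixing Times}.
American Mathematical Society, second edition, 2017.

\bibitem[SS97]{SS97}
J.~Salas and A.~D. Sokal.
Absence of phase transition for antiferromagnetic Potts models via the Dobrushin uniqueness theorem.
\emph{Journal of Statistical Physics}, 86:551--579, 1997.

\bibitem[Vig00]{Vig00}
E.~Vigoda.
Improved bounds for sampling colorings.
\emph{Journal of Mathematical Physics}, 41(3):1555--1569, 2000.

\bibitem[Yan26]{Yan26}
X.~Yang.
Glauber dynamics for sampling colorings: rapid mixing above $(1+1/\mathrm e)\Delta$ via hidden hard-core models.
arXiv:2611.04699, 2026.

\end{thebibliography}

\end{document}
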